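\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{Instability of geometric ergodicity for lattice Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arbitrarily small changes of the local transition probabilities can destroy the geometric ergodicity of a Markov chain with finite range interactions, and even the uniqueness of its invariant measure. Two probabilistic cellular automata with this behaviour are constructed. The first is translation invariant, has a compact alphabet, and is exactly at equilibrium after two steps. The second has a site-dependent rule on $\{0,1\}^{\Z^3}$. In general, the invariant measures of the perturbed chain share one asymptotic expansion to all orders in the size $\eps$ of the perturbation. For chains on $\Z^d$ which reach equilibrium in finite time, they differ locally by at most $\exp(-c\,\eps^{-1/d})$, and this is optimal up to the value of $c$.
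\end{abstract}

\section{Introduction and statements}

Let $S$ be a compact metric space, called the alphabet, and let $\{P_\eps\}_{0\le\eps\le1}$ be a family of probabilistic cellular automata (PCA) on $\X:=S^{\Z^d}$. Thus
$$P_\eps(x,\cdot)=\bigotimes_{v\in\Z^d}p^\eps_v(x,\cdot),$$
where the probability measure $p^\eps_v(x,\cdot)$ on $S$ depends only on the coordinates of $x$ within a fixed distance $r$ of $v$ (the range), and does so weakly continuously. Suppose that $p_v^\eps(x,\cdot)$ is within $\eps$ of $p_v^0(x,\cdot)$ in total variation, for all $v$ and $x$. The usual form of geometric ergodicity for such chains, also called exponential ergodicity or local rapid mixing, is the following. There are a probability measure $\pi_0$ and constants $C\ge1$, $\kappa\in(0,1)$ such that, for every finite $\Lambda\subset\Z^d$,
\begin{equation}\label{LG}
\forall x\in\X,\ \forall n\ge0,\quad \|P_0^n(x,\cdot)-\pi_0\|_\Lambda\le C\,|\Lambda|\,\kappa^n. \tag{\bf LG}
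\end{equation}
Here $\|\mu-\mu'\|_\Lambda$ is the supremum of $|\mu(A)-\mu'(A)|$ over the events $A$ depending on the sites of $\Lambda$. Under (\ref{LG}), perturbation theory has two questions to answer for small $\eps$.
{\itshape
\begin{enumerate}[(I)]
\item Is $P_\eps$ still geometrically ergodic? Is its invariant probability measure at least unique?
\item How do the invariant probability measures of $P_\eps$ depend on $\eps$?
\end{enumerate}}

For a $V$-geometrically ergodic chain on a general state space, Ferr\'e, Herv\'e and Ledoux \cite{FHL} deduced a positive answer to (I) from the Keller--Liverani theorem \cite{KL}. They assume a uniform drift inequality, and that $V(x)^{-1}\|P_\eps(x,\cdot)-P_0(x,\cdot)\|_{TV}$ tends to $0$ uniformly in $x$. They also obtain Taylor expansions in (II) for autoregressive models. On a lattice the perturbation acts at infinitely many sites, so that $P_\eps(x,\cdot)$ and $P_0(x,\cdot)$ are typically mutually singular. What remains of the continuity assumption is the estimate
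\begin{equation}\label{weak}
\|P_\eps f-P_0f\|_\infty\le\eps\,|\Lambda|\,\osc f\qquad\text{if $f$ depends only on the sites of $\Lambda$},
\end{equation}
where $\osc f:=\sup f-\inf f$.

Positive answers to (I) on a lattice use some additional structure. One may assume a criterion of Dobrushin type \cite{MS}, or that $P_0$ is a deterministic automaton some power of which is constant \cite{MST}. For attractive spin systems in continuous time, stability is due to Holley \cite{Hol} when the perturbation is attractive, and to Crawford and De Roeck \cite{CDR} in general. The latter authors leave open whether attractiveness is needed. For general rapidly mixing systems, Cubitt, Lucia, Michalakis and P\'erez-Garc\'ia \cite{CLMP} proved that local expectations move by $O(\eps)$, which does not give uniqueness. The closest negative results are those of Monta\~n\`a-L\'opez et al.\ \cite{MRSCT} and Lin \cite{Lin}. They exhibit families of finite quantum systems whose rapid mixing, as a function of the system size, is destroyed by weak local perturbations.

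We show that the answer to (I) is negative, for classical chains and in the strongest sense: several invariant measures may appear for every $\eps>0$. We know of no earlier example in which this happens under (\ref{LG}). We also determine how far apart these measures can be.

\paragraph{Notations.} The lattice is equipped with the supremum norm $|\cdot|$, and $B_\ell:=\{v\in\Z^d:|v|\le\ell\}$. A function on $\X$ is \emph{local} if it is real, bounded, measurable and depends on finitely many sites. A PCA is \emph{homogeneous} if it commutes with the translations. The family $\{P_\eps\}$ is \emph{affine} if $p_v^\eps=(1-\eps)p_v^0+\eps p_v^1$. Since $\X$ is compact and $P_\eps$ is Feller, the Ces\`aro averages of the laws of the chain have limit points, and these are invariant.

\begin{theo}\label{th1}
Let $d\ge1$ and let $S$ be the Cantor set. There is a homogeneous affine family $\{P_\eps\}$ of range $3$ with the following properties.
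\begin{enumerate}
\item There is a probability measure $\pi_0$ such that $P_0^2(x,\cdot)=\pi_0$ for every $x\in\X$.
\item For every $\eps\in(0,1]$, $P_\eps$ has two distinct invariant probability measures $\pi_\eps^+$ and $\pi_\eps^-$, both translation invariant. They satisfy, with $C_d$ depending only on $d$,
\begin{equation}\label{lower}
\|\pi_\eps^+-\pi_\eps^-\|_{\{0\}}\ge\tfrac12\exp\big(-C_d\,\eps^{-1/d}\big).
\end{equation}
\end{enumerate}
Given $\eps_*>0$, the alphabet can be taken finite if Assertion~2 is only required for $\eps\ge\eps_*$. When $d\ge2$, all of the above except the bound (\ref{lower}) can be achieved by families which also satisfy
\begin{equation}\label{doeblin}
\forall v\in\Z^d,\ \forall x\in\X,\quad p_v^\eps(x,\cdot)\ge\delta\,\nu_\eps(\cdot),
\end{equation}
where $\nu_\eps$ is a probability measure on $S$ and $\delta>0$ is an absolute constant.
\end{theo}

Assertion~1 is much stronger than (\ref{LG}). It makes $P_0$ uniformly ergodic on the whole of $\X$, so the ergodicity and drift assumptions of \cite{FHL} hold with $V=1$. Hence their continuity assumption cannot be replaced with (\ref{weak}). The statement on finite alphabets excludes any stability threshold depending only on $(d,r,C,\kappa)$. By (\ref{doeblin}), the instability persists when every site forgets the configuration with a fixed probability at each step.

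For a single rule to be unstable for all $\eps$, Theorem~\ref{th1} uses an infinite alphabet. If the rule may depend on the site, as in \cite{CDR}, two symbols are enough.

\begin{theo}\label{th2}
There is an affine family $\{P_\eps\}$ of finite range on $\{0,1\}^{\Z^3}$ with the following properties.
\begin{enumerate}
\item There is a probability measure $\pi_0$ such that, for every $x\in\X$ and every finite $\Lambda\neq\emptyset$,
$$\|P_0^n(x,\cdot)-\pi_0\|_\Lambda=0\qquad\text{as soon as}\quad n\ge26+48\log_2|\Lambda|.$$
In particular (\ref{LG}) holds with $C=2$ and $\kappa=2^{-1/48}$.
\item For every $\eps\in(0,1)$, $P_\eps$ has at least $60$ mutually singular invariant probability measures.
\end{enumerate}
\end{theo}

The perturbation in Theorem~\ref{th2} only replaces the constant $0$, on a periodic set of sites, with independent Bernoulli variables of parameter $\eps$. So the discrete time analogue of the theorem of \cite{CDR} is false without attractiveness. More generally, (\ref{LG}) implies no uniqueness criterion which is itself stable under small perturbations.

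\begin{ex}[A hidden bit]
Both constructions start from the following observation. Place bits $y_1,\dots,y_L$ along a segment and replace $y_i$ with $\zeta_{i-1}+y_i+\zeta_i$ modulo $2$, where $\zeta_1,\dots,\zeta_{L-1}$ are fresh fair bits and $\zeta_0=\zeta_L=0$. After one step any $L-1$ of the bits are uniformly distributed, yet their sum is conserved. If moreover each bit is flipped with probability $\eps\gg1/L$, the sum undergoes a perturbation of order one. With products in a non-solvable group instead of sums, this amplification can be made to work in the opposite direction: the hidden value is erased \emph{unless} the perturbation acts somewhere along the segment.
\end{ex}

Computing with products in such a group is an idea of Maurer and Rhodes \cite{MR} and Barrington \cite{Bar}. Masking the factors is due to Kilian \cite{Kil}, and the locality of such encodings is the theme of \cite{AIK}. The difficulty here is that each operation lengthens the product. It has to be repeated forever with a bounded range and, in Theorem~\ref{th2}, with a bounded number of factors per site.

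We turn to (II). In spite of the failure of (I), regular perturbation theory is valid to all orders.

\begin{pro}\label{prop}
Let $S$ be any alphabet and assume that $P_0$ satisfies (\ref{LG}).
\begin{enumerate}
\item Set $\lambda(\eps):=\eps^{-1/d}|\ln\eps|^{-1-1/d}$. There are $c,\eps_0>0$, depending only on $(d,r,C,\kappa)$, such that for $0<\eps\le\eps_0$ any two invariant probability measures $\mu,\mu'$ of $P_\eps$ satisfy
$$\forall\ell\le c\,\lambda(\eps),\quad\|\mu-\mu'\|_{B_\ell}\le\exp\big(-c\,\lambda(\eps)\big).$$
If $P_0^N(x,\cdot)=\pi_0$ for some $N$ and all $x$, the same holds with $\lambda(\eps):=\eps^{-1/d}$ and with constants depending only on $(d,r,N)$.
\item If the family is affine, there are linear forms $\mu_0=\pi_0,\mu_1,\mu_2,\dots$ on the local functions such that, for every local $f$ and every $k\ge1$,
$$\mu(f)=\sum_{j<k}\eps^j\mu_j(f)+O(\eps^k),$$
uniformly over the invariant probability measures $\mu$ of $P_\eps$.
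\end{enumerate}
\end{pro}

The proof of Proposition~\ref{prop} uses standard finite speed of propagation arguments, and the case $k=1$ is the analogue of the bound of \cite{CLMP}. By (\ref{lower}), the estimate $\exp(-c\,\eps^{-1/d})$ is optimal. For the family which gives (\ref{lower}), $\pi_\eps^-(f)$ is a polynomial in $\eps$ for each local $f$. The perturbation series then terminates, and still misses $\pi_\eps^+$.

\begin{rem}
Our results do not decide whether one rule which is both homogeneous and over a finite alphabet can be unstable for all $\eps$. They do not cover continuous time either, since the constructions use synchronous updates. Finally, the measure $\nu_\eps$ in (\ref{doeblin}) does not have full support, so our examples do not have strictly positive rates.
\end{rem}

\section{Proofs}

Let $G$ be the alternating group $A_5$, with identity $1$, and let $s:=(1\,2\,3)$.

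\paragraph{Words.} A \emph{path} is a finite sequence $\Gamma=(\Gamma_1,\dots,\Gamma_L)$ of sites with $|\Gamma_{i+1}-\Gamma_i|\le1$; repetitions are allowed. Concatenation of paths is written as a product. A \emph{word drawn on $\Gamma$} is a list of $G$-valued registers $y_1,\dots,y_L$, called \emph{letters}, where $y_i$ is part of the state of the site $\Gamma_i$. Its \emph{value} is $y_1\cdots y_L$.

Write $\Gamma\succ_a\Gamma'$ if there is a nondecreasing map $\phi$ from the indices of $\Gamma$ to those of $\Gamma'$ such that $|\Gamma'_{\phi(i)}-\Gamma_i|\le a$ for all $i$. A word drawn on $\Gamma$ can then be \emph{transferred} to $\Gamma'$: the $j$-th new letter is the ordered product of the $y_i$ with $\phi(i)=j$, an empty product being $1$. This preserves the value, and each new letter is computed from sites within distance $a$. The relation $\succ_a$ is preserved by concatenation and by $1$-Lipschitz maps, and $\Gamma\succ_a\Gamma'\succ_b\Gamma''$ implies $\Gamma\succ_{a+b}\Gamma''$.

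\paragraph{Masked automata.} Consider a countable family of words. Besides its letters, the site $v$ holds \emph{noise registers}: a bit $e_v$, an element $\xi_v$ of $G$, and one \emph{key} in $G$ for each of its letters. At each step all the noise registers are redrawn independently. The bit $e_v$ equals $1$ with probability $\eps$, and the other noise registers are uniform.

For each word, drawn say on $\Gamma$, we prescribe a \emph{draft} $(\varphi_1,\dots,\varphi_L)$. Here $\varphi_i$ is a $G$-valued function of finitely many registers, \emph{other than keys}, located within distance $r\ge1$ of $\Gamma_i$. The new letters are
\begin{equation}\label{mask}
y_i':=\zeta_{i-1}^{-1}\,\varphi_i\,\zeta_i,\qquad1\le i\le L,
\end{equation}
where $\zeta_i$ is the current key of the $i$-th letter for $0<i<L$, and $\zeta_0=\zeta_L:=1$. The new value is therefore $\varphi_1\cdots\varphi_L$. This defines an affine family of PCA of range $r$. Let $(X_n)_{n\ge0}$ be the corresponding chain.

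\begin{lem}\label{lem-mask}
Let $n\ge2$, the initial state being arbitrary. Given all the values at time $n$, the words at time $n$ are independent, and each is uniform among the sequences having the prescribed value. Consequently the law of $X_n$ on a set $\Lambda$ is determined by $\eps$ and by the joint law at time $n$ of the values of the words drawn entirely inside $\Lambda$.
\end{lem}

\begin{proof}
Since $n-1\ge1$, the keys at time $n-1$ are independent, uniform, and independent of the other registers at that time, hence of the drafts. For a fixed draft, (\ref{mask}) is a bijection from $G^{L-1}$ onto the set of sequences with product $\varphi_1\cdots\varphi_L$. This proves the first assertion. For a uniform element of that set, any $L-1$ coordinates are independent and uniform, whatever the value is. Finally, the noise registers at time $n$ are independent of the letters at time $n$.
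\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Fix an integer $M\ge1$. A \emph{membrane} is a $1$-Lipschitz map $\sigma:B_M\to\Z^d$. Write $\sigma\sim\tau$ if $|\sigma(u)-\tau(u)|\le2$ for all $u\in B_M$. A membrane is \emph{open} if $e_v=1$ for some $v$ in its image. We shall attach to each membrane $\sigma$ a word, drawn inside its image, in such a way that the values $b_\sigma$ evolve according to
\begin{equation}\label{rule}
b_\sigma'=\begin{cases}s&\text{if some open membrane $\tau\sim\sigma$ has $b_\tau=s$,}\\1&\text{otherwise.}\end{cases}
\end{equation}
The point is that the range will not depend on $M$.

\medskip\noindent\emph{Step 1: realization of (\ref{rule}).} The Maurer--Rhodes theorem \cite{MR} states that, for a finite non-abelian simple group $G$, every map $G^m\to G$ can be written as a finite product of constants and variables. Apply it with the variables $b_\tau$ and $s^{e_{\tau(u)}}$, for $\tau\sim\sigma$ and $u\in B_M$. The right-hand side of (\ref{rule}) becomes a product $\Phi_1\cdots\Phi_K$ in which each $\Phi_j$ is either some $b_\tau$, or a (possibly constant) function of one bit $e_{\tau(u)}$. Translations act freely on the membranes, with finitely many orbits. So we may choose these products compatibly with translations and, adding factors $1$, with the same $K$ for all $\sigma$.

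Let $\gamma$ be a path in $B_M$ from $0$ to $0$ which visits every point of $B_M$. Let $\theta_h:B_M\to B_h$ truncate each coordinate to $[-h,h]$. It is $1$-Lipschitz, and $|\theta_h-\theta_{h-1}|\le1$. Define paths from $0$ to $0$ by
$$\Gamma^0:=(0),\qquad\Gamma^h:=\big(\Gamma^{h-1}\cdot\theta_h\gamma\big)^K\quad(1\le h\le M).$$
Since $\Gamma^1$ lies in $B_1$, we have $\Gamma^1\succ_1\Gamma^0$. Since $\theta_h\gamma\succ_1\theta_{h-1}\gamma$, it follows by induction that $\Gamma^h\succ_1\Gamma^{h-1}$ for $1\le h\le M$. Draw the word of $\sigma$ on
$$\sigma\Gamma^M=\big(\sigma\Gamma^{M-1}\cdot\sigma\gamma\big)^K.$$
Its draft is defined as follows on the $j$-th of these $K$ blocks.
\begin{itemize}
\item[--] If $\Phi_j=b_\tau$, use $\tau\Gamma^M\succ_1\tau\Gamma^{M-1}\succ_2\sigma\Gamma^{M-1}$ to transfer the word of $\tau$ to the part $\sigma\Gamma^{M-1}$ of the block. Put $1$ everywhere on the part $\sigma\gamma$.
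\item[--] If $\Phi_j$ is a function of $e_{\tau(u)}$, put $\Phi_j$ at one index where $\gamma$ visits $u$. This letter is located at $\sigma(u)$, within distance $2$ of $\tau(u)$. Put $1$ at the other indices of the block.
\end{itemize}
The product of the draft is $\Phi_1\cdots\Phi_K$. We have thus obtained a homogeneous masked automaton of range $3$ satisfying (\ref{rule}). Its alphabet is finite, because each site lies in the image of finitely many membranes. Call it the \emph{layer} $M$.

For the finite alphabet statement we use one sufficiently large layer. For the main statement we run all the layers $M\ge1$ together, with the same bits $e_v$. A site then holds a countable infinity of finite registers, so the alphabet is a Cantor set. The rule is continuous since each new letter depends on finitely many registers.

\medskip\noindent\emph{Step 2: the unperturbed chain.} If $\eps=0$, no membrane is open at time $1$. So all the values at time $2$ equal $1$, and Assertion~1 follows from Lemma~\ref{lem-mask}.

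\medskip\noindent\emph{Step 3: the perturbed chain.} We need a lemma on oriented percolation, whose proof is postponed.

\begin{lem}\label{lem-perc}
There is an absolute constant $c_0>0$ with the following property. Let $(Z_{i,t})_{(i,t)\in\Z^2}$ be independent random elements. For $(j,t)\in\Z^2$, let $O_{j,t}$ be an event of probability at least $1-c_0M^{-2}$, determined by $(Z_{i,t})_{|i-j|\le M}$. Then for each $n$, with probability at least $1/2$, there are integers $(j_t)_{t\le n}$ such that $j_n=0$ and, for all $t\le n$, $|j_t-j_{t-1}|\le1$ and $O_{j_t,t}$ occurs.
\end{lem}

Let $\eps>0$ and consider a layer $M$ such that
\begin{equation}\label{choiceM}
(1-\eps)^{2M+1}\le c_0M^{-2}.
\end{equation}
One layer satisfies this for all $\eps\ge\eps_*$.

If all the values are $1$ initially, they remain so. By Lemma~\ref{lem-mask} the law of $X_n$ is then the same for all $n\ge2$. This is $\pi_\eps^-$; it differs from $\pi_0$ only through the law of the bits $e_v$.

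Now start with all the words equal to $(s,1,\dots,1)$, and with noise registers distributed as they are at later times. For convenience extend the noise independently to negative times. Let $\pi_\eps^+$ be a limit point of the Ces\`aro averages; it is translation invariant. Let $\sigma^j$ be the membrane $u\mapsto u+(j,0,\dots,0)$, and let $O_{j,t}$ be the event that $\sigma^j$ is open at time $t$. By (\ref{choiceM}), Lemma~\ref{lem-perc} applies with $Z_{i,t}:=(e_v(t))_{v_1=i}$. By (\ref{rule}), the value $s$ is passed along $\sigma^{j_0}\sim\sigma^{j_1}\sim\dots\sim\sigma^{j_n}$. Hence
$$\forall n\ge0,\quad\PP\big(b_{\sigma^0}(n)=s\big)\ge\tfrac12.$$
This event depends only on the bits $e_v(t)$ with $t<n$. Next, $\sigma^0=\theta_M\sim\theta_{M-1}\sim\dots\sim\theta_0$. If $b_{\sigma^0}(n)=s$ and if $\theta_h$ is open at time $n+M-h$ for $h=M,\dots,1$, then $b_{\theta_0}(n+M)=s$. These events are independent, and $|B_h|\ge h^d$. Therefore
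$$\PP\big(b_{\theta_0}(n+M)=s\big)\ge\frac12\prod_{h\ge1}\big(1-\exp(-\eps h^d)\big)\ge\frac12\exp\big(-C_d\,\eps^{-1/d}\big),$$
where $C_d:=-\int_0^\infty\ln(1-\exp(-u^d))\,du<\infty$, by comparison of a sum with an integral. The word of $\theta_0$ is located entirely at the site $0$. So $\{b_{\theta_0}=s\}$ is an open and closed event depending on that site only. It has probability $0$ under $\pi_\eps^-$, and (\ref{lower}) follows.

\medskip\noindent\emph{Step 4: the minorization (\ref{doeblin}).} Let $d\ge2$. Give each site one more noise bit, which equals $1$ with probability $\delta$; the site is then called \emph{flagged}. When a site is flagged at time $n\ge1$, its letters at time $n$ are overwritten with independent uniform elements of $G$. This gives (\ref{doeblin}). Call a membrane \emph{intact} if its image contains no flagged site, and require from now on that an open membrane be intact. Step~1 applies with the flags as additional variables. Step~2 applies as well: the keys remain independent of the other registers, so Lemma~\ref{lem-mask} describes the letters before they are overwritten.

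If all the values are $1$ initially, then by induction every intact membrane has value $1$ at every time.

For the other initial condition we use the Lipschitz percolation theorem \cite{DDGHS}. It states that if the points of $\Z^3$ are closed independently with a small enough probability $\delta$, there is a stationary random function $F:\Z^2\to\{1,2,\dots\}$ whose graph contains no closed point and which varies by at most $1$ between nearest neighbours. Fix such a $\delta$. We obtain a function $F$, independent of the bits $e_v(t)$, such that the site
$$v(i,t):=(i,F(i,t),0,\dots,0)$$
is not flagged at time $t$. The map $\sigma^{j,t}(u):=v(j+u_1,t)$ is a membrane, it is intact at time $t$, and $\sigma^{j,t}\sim\sigma^{j',t+1}$ when $|j-j'|\le1$. Conditionally on the flags and on $F$, apply Lemma~\ref{lem-perc} with $Z_{i,t}:=e_{v(i,t)}(t)$ and $O_{j,t}:=\{\sigma^{j,t}\text{ is open at time }t\}$. This is allowed by (\ref{choiceM}). It shows that $\sigma^{0,n}$ has value $s$ at time $n$ with probability at least $1/2$.

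Choose $H$ such that $\PP(F(0,0)>H)\le1/4$. Consider the event that some intact membrane $\sigma$ of the layer $M$, with $|\sigma(0)|\le H$, has value $s$. It is open and closed. At all times it has probability at least $1/4$ for one initial condition and $0$ for the other. The corresponding Ces\`aro limit points are therefore distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We build a masked automaton on $\Z^3$ with boundedly many letters per site. Hidden values travel from infinity through a sequence of stations $m=\dots,m_0+1,m_0$, and the station $m$ multiplies them by a random element $\rho_m$. This element is uniform if $\eps=0$, whereas $\sum_m\PP(\rho_m\ne1)<\infty$ if $0<\eps<1$.

\medskip\noindent\emph{Step 1: the factor $\rho$.} Write $[g,h]:=ghg^{-1}h^{-1}$. For $k$ a power of $2$, define $W_1(a_1):=a_1$ and
$$W_{2k}(a_1,\dots,a_{2k}):=\big[W_k(a_1,\dots,a_k),\,W_k(a_{k+1},\dots,a_{2k})\big].$$
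Once expanded, $W_k(a)$ is a product of $k^2$ factors $a_j^{\pm1}$ in which each $j$ occurs $k$ times. It equals $1$ as soon as one $a_j$ equals $1$. All $3$-cycles are conjugate in $G$, and $[(1\,2\,3),(3\,4\,5)]$ is a $3$-cycle. So every $3$-cycle is a commutator of two $3$-cycles, and for each $k$ we may fix $3$-cycles $c_1,\dots,c_k$ with $W_k(c_1,\dots,c_k)=s$.

Every $g\in G$ is a product of two $3$-cycles, as the identities $1=ss^{-1}$, $s=s^{-1}s^{-1}$, $(1\,2)(3\,4)=(1\,2\,3)(2\,3\,4)$ and $(1\,2\,3\,4\,5)=(1\,2\,3)(3\,4\,5)$ show. Writing these as conjugates of $s$, we obtain maps $\alpha_1,\alpha_2,\alpha_3:G\to G$ such that
$$\alpha_1(g)\,s\,\alpha_2(g)\,s\,\alpha_3(g)=g,\qquad\alpha_1(g)\,\alpha_2(g)\,\alpha_3(g)=1.$$
For $\xi\in G$ and $a\in G^k$, set
\begin{equation}\label{rho}
\rho:=\alpha_1(\xi)\,W_k(a)\,\alpha_2(\xi)\,W_k(a)\,\alpha_3(\xi).
\end{equation}
This is a product of $2k^2+3$ factors. We have $\rho=\xi$ if $a_j=c_j$ for all $j$, and $\rho=1$ if $a_j=1$ for some $j$.

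\medskip\noindent\emph{Step 2: paths in the plane.} For $m\ge2$ set $l:=\lfloor\log_2m\rfloor$. Let $k=k_m$ be the power of $2$ in $[3l,6l)$, and let
$$N:=2k^2+3,\qquad M:=\lceil2^{l/2}\rceil,\qquad h_m:=(N+M)\cdot\big(m\bmod(N+1)\big).$$
The numbers $k,N,M$ depend on $m$ only through $l$. Fix $m_0\ge2$ such that $5N(N+M)\le m$ for all $m\ge m_0$, and consider only such $m$. Define the rectangle
$$R_m:=[m,m+N]\times(h_m,h_m+N+M]\subset\Z^2.$$
Two rectangles with the same $l$ are disjoint: either their ranges of heights are disjoint, or their indices differ by at least $N+1$. Since $R_m\subset[m,2m]\times\Z$, each point belongs to at most two rectangles.

The \emph{columns} of $R_m$ are the upward paths $\{m+i\}\times(h_m+N,h_m+N+M]$, $1\le i\le N$. Split the first $2k^2$ columns into $k$ \emph{groups} of $2k$ consecutive columns. Choose a permutation $\iota$ of $\{1,\dots,N\}$ assigning the column $\iota(q)$ to the $q$-th factor of (\ref{rho}). The factors $a_j^{\pm1}$ get the columns of the $j$-th group, and $\alpha_1,\alpha_2,\alpha_3$ get the last three columns, in this order.

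Let $\gamma_m$ be the following path. It climbs from $(m,0)$ to $(m,h_m+1)$. Then, for $q=1,\dots,N$, it moves at height $h_m+q$ to the abscissa $m+\iota(q)$, climbs to the top of $R_m$, and descends to the height $h_m+q+1$. Thus it runs up and down each column, in the order of the factors of (\ref{rho}). Its number of steps is at most
$$h_m+1+N\big(N+2(N+M)\big)\le5N(N+M)\le m.$$
The initial climbs are disjoint for different $m$. Afterwards $\gamma_m$ stays in $R_m$ and visits each point at most three times. So all the $\gamma_m$ together visit each point at most seven times.

Let $\gamma_m^{[h]}$ be the path which follows $\gamma_m$ for $h$ steps, or to its end if that comes first, and then retraces its steps. Clearly $\gamma_m^{[h+2]}\succ_2\gamma_m^{[h]}$. Set
$$D_m':=\gamma_{m+1}^{[m-1]}\,\gamma_{m+2}^{[m-2]}\cdots\gamma_{2m}^{[0]},\qquad D_m:=\gamma_m^{[m]}\,D_m'.$$
The path $D_m$ begins with the whole of $\gamma_m$. It visits more than $m$ distinct points, each at most $14$ times. Moreover
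\begin{equation}\label{shrink}
D_{m+1}=\gamma_{m+1}^{[m+1]}\cdots\gamma_{2m}^{[2]}\,\gamma_{2m+1}^{[1]}\,\gamma_{2m+2}^{[0]}\ \succ_2\ D_m',
\end{equation}
since the last two pieces lie within distance $2$ of the endpoint $(2m,0)$ of $D_m'$.

\medskip\noindent\emph{Step 3: the automaton.} A \emph{stage} is a pair $(m,i)$ with $m\ge m_0$ and $0\le i\le2k_m$. Order the stages as
$$\cdots\to(m,0)\to(m,1)\to\cdots\to(m,2k_m)\to(m-1,0)\to\cdots\to(m_0,2k_{m_0}).$$
Place them in the planes $\{w\}\times\Z^2$, $w\ge0$, so that the predecessor of the stage in the plane $w$ lies in the plane $w+1$. The stage $(m,i)$ carries a \emph{memory word} drawn on $D_{m+1}$. If $i\ge1$ it also carries \emph{auxiliary words}: one on each of the first $i$ columns of every group of $R_m$, and one on each of the last three columns. The drafts are the following.
\begin{enumerate}[(a)]
\item At the stage $(m,i)$ with $i\ge1$, the memory word is copied from the predecessor.
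\item At the stage $(m,1)$, on the first column of the $j$-th group, the draft at the site $v$ is $c_j^{-e_v}$, multiplied by $c_j$ if $v$ is the lowest site. The value is thus $a_j=c_j^{1-\sum e_v}$, the sum being over the $M$ sites of the column. On the last three columns the drafts are $(\alpha_p(\xi),1,\dots,1)$, $p=1,2,3$, where $\xi$ is the register $\xi_v$ of the lowest site of the last column.
\item At the stage $(m,i)$ with $i\ge2$, the auxiliary words of the predecessor are copied. In addition the $i$-th column of each group receives a copy of the predecessor's $(i-1)$-th.
\item At the stage $(m-1,0)$, the memory word is drawn on $D_m=\gamma_m^{[m]}D_m'$. The memory word of the predecessor $(m,2k_m)$ is transferred to $D_m'$ by (\ref{shrink}). If the $q$-th factor of (\ref{rho}) has exponent $+1$, the letters of the predecessor's column $\iota(q)$ are copied where $\gamma_m$ climbs this column. Otherwise their inverses are written where $\gamma_m$ descends it. All the other entries on $\gamma_m^{[m]}$ are $1$.
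\end{enumerate}
This masked automaton has range $2$ and at most $15$ letters per site. Adding dummy registers, reset to a constant at each step, we give all the sites of $\Z^3$ the same finite alphabet.

Let $b_m(n)$ be the value of the memory word of the stage $(m,0)$ at time $n$, and let $T_m:=2k_m+1$. By (a)--(d),
\begin{equation}\label{rec}
b_{m-1}(n+T_m)=\rho_m(n)\,b_m(n)\qquad(m>m_0,\ n\ge0),
\end{equation}
where $\rho_m(n)$ is (\ref{rho}) evaluated on the noise read in (b) at time $n$. Denote by $\xi_m(n)$ the corresponding $\xi$.

\medskip\noindent\emph{Step 4: the unperturbed chain.} Let $\eps=0$ and fix the initial state. For $n\ge1$ all the bits $e_v(n)$ vanish, so $\rho_m(n)=\xi_m(n)$. The values in the plane $w$ at time $n$ are functions of the initial state and of the noise in the plane $w+n-1-t$ at time $t$, for $1\le t<n$. Hence, at a given time, the values in different planes are independent.

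Consider the stage $(m,i)$ at a time $n\ge i+T_{m+1}+1$, and set $t:=n-i-T_{m+1}\ge1$. Its memory word has value $b_m(n-i)=\xi_{m+1}(t)\,b_{m+1}(t)$. This is uniform, because $b_{m+1}(t)$ is a function of $X_{t-1}$. The auxiliary values, if any, are the constants $c_j$ and the $\alpha_p(\xi_m(n-i))$, which are independent of $b_m(n-i)$. So the joint law of the values in this plane depends neither on the initial state nor on $n$.

If some word of the stage $(m,i)$ is drawn inside $\Lambda$, then $|\Lambda|\ge M\ge\sqrt{(m+1)/2}$, and therefore
$$i+T_{m+1}+1\le4k_{m+1}+2\le24\log_2(m+1)+2\le26+48\log_2|\Lambda|.$$
By Lemma~\ref{lem-mask}, for $n\ge26+48\log_2|\Lambda|$ the law of $X_n$ on $\Lambda$ depends neither on the initial state nor on $n$. These laws are consistent and define $\pi_0$. For smaller $n$ we have $2|\Lambda|2^{-n/48}\ge1$, so (\ref{LG}) holds.

\medskip\noindent\emph{Step 5: the perturbed chain.} Let $0<\eps<1$. A binomial variable with parameters $(M,\eps)$ is congruent to $1$ modulo $3$ with a probability tending to $1/3$ as $M\to\infty$. So for large $m$ the independent variables $a_j$ of (b) each equal $1$ with probability at least $1/4$, and
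$$\PP\big(\rho_m(n)\ne1\big)\le(3/4)^{k_m}\le(27/64)^l.$$
There are $2^l$ values of $m$ for each $l$. Hence $\eta_m:=\sum_{m'>m}(3/4)^{k_{m'}}$ is finite and tends to $0$.

Fix $g\in G$. Start with all the memory words of value $g$, all the auxiliary letters equal to $1$, and noise registers distributed as they are at later times. Trace $b_m(n)$ back to time $0$ by means of (\ref{rec}). Each station $m'>m$ contributes at most one factor $\rho_{m'}(\cdot)$, at a deterministic time. A station whose crossing is already under way at time $0$ contributes the factor $1$. So, for all large $m$,
$$\forall n\ge0,\quad\PP\big(b_m(n)=g\big)\ge1-\eta_m.$$
Any Ces\`aro limit point $\pi^g_\eps$ thus satisfies $\pi_\eps^g(b_m=g)\to1$ as $m\to\infty$. The $60$ measures $\pi_\eps^g$ are therefore mutually singular.

\medskip\noindent\emph{Step 6: two symbols.} Replace each site with a segment of binary sites of fixed length. Each letter or dummy register is written in a binary code, invalid codes being read as $1$; these bits are updated deterministically. The bit $e_v$ occupies one site. A uniform element of $G$ is represented by $59$ independent bits, the $i$-th of which equals $1$ with probability $1/(61-i)$. Indeed the position of the first $1$, taken to be $60$ if there is none, is then uniform. This gives an affine family of finite range on $\{0,1\}^{\Z^3}$, whose decoded process is the previous chain. A set $\Lambda$ meets at most $|\Lambda|$ segments. At any time $n\ge1$, the law of these segments is determined by $\eps$ and the law of their letters. So the conclusions of Steps~4 and~5 carry over.
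\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $N:=\lceil\ln(8C/\eps)/\ln(1/\kappa)\rceil$, and let $L$ be the largest integer such that $8N\eps|B_{2L}|\le1$; it exists for small $\eps$. Suppose that $f$ depends only on $B_\ell$, with $\ell+rN\le2L$. Since $|B_\ell|\le1/\eps$, (\ref{LG}) gives $\osc(P_0^Nf)\le\frac14\osc f$. From (\ref{weak}) and
$$P_\eps^N-P_0^N=\sum_{j<N}P_\eps^j\,(P_\eps-P_0)\,P_0^{N-1-j}$$
we get $\|P_\eps^Nf-P_0^Nf\|_\infty\le N\eps|B_{2L}|\osc f\le\frac18\osc f$. Hence $\osc(P_\eps^Nf)\le\frac12\osc f$, and $P_\eps^Nf$ depends only on $B_{\ell+rN}$. If $\ell\le L$, this can be iterated $J:=\lfloor L/(rN)\rfloor$ times. By invariance,
$$|\mu(f)-\mu'(f)|\le\osc\big(P_\eps^{NJ}f\big)\le2^{-J}\osc f.$$
As $\eps\to0$, $N$ is of order $|\ln\eps|$ and $L$ is of order $(N\eps)^{-1/d}$. So $J$ is of order $\lambda(\eps)$, as claimed. If $P_0^N(x,\cdot)=\pi_0$ for all $x$, run the same argument with this fixed $N$. This proves Assertion~1.

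Now let the family be affine. If $g$ depends only on $\Lambda$, then $P_\eps g=\sum_i\eps^iP^{(i)}g$ is a polynomial in $\eps$. Its $i$-th derivative is bounded on $[0,1]$ by $(2|\Lambda|)^i\|g\|_\infty$. Let $f$ depend only on $B_\ell$ and set $f_n:=P_0^nf-\pi_0(f)$. Then $f_n$ depends only on $B_{\ell+rn}$, and $\|f_n\|_\infty\le2C|B_\ell|\kappa^n\|f\|_\infty$.

Call a quantity \emph{tame} if it is bounded by $A(1+\ell)^A\|f\|_\infty$, with $A$ independent of $f$, $\ell$, $\eps$ and of the $P_\eps$-invariant measure $\mu$. Define
$$\mu_0:=\pi_0,\qquad\mu_j(f):=\sum_{n\ge0}\sum_{i=1}^j\mu_{j-i}\big(P^{(i)}f_n\big).$$
The factor $\kappa^n$ absorbs any polynomial in $n$. So, by induction, these series converge and each $\mu_j(f)$ is tame. Invariance gives $\mu(f_n)-\mu(f_{n+1})=\mu((P_\eps-P_0)f_n)$, whence
$$\mu(f)=\pi_0(f)+\sum_{n\ge0}\mu\big((P_\eps-P_0)f_n\big).$$
Setting $E_k(f):=\mu(f)-\sum_{j<k}\eps^j\mu_j(f)$, we deduce that for $k\ge0$
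$$E_{k+1}(f)=\sum_{n\ge0}\Big[\sum_{i=1}^k\eps^iE_{k+1-i}\big(P^{(i)}f_n\big)+\mu\Big(P_\eps f_n-\sum_{i=0}^k\eps^iP^{(i)}f_n\Big)\Big].$$
By Taylor's formula, the last term is at most $\eps^{k+1}(2|B_{\ell+rn}|)^{k+1}\|f_n\|_\infty$ in modulus. It follows by induction that $\eps^{-k}E_k(f)$ is tame for every $k\ge1$. This proves Assertion~2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-perc}]
We may assume $n=0$. Call $(a,b)\in\Z^2$ good if $O_{j,t}$ occurs for all $(j,t)$ in the box
$$[M(a-1),M(a+1)]\times[-M(b+1),-Mb].$$
This has probability at least $1-6c_0$. The states of two sets of points $(a,b)$ at distance at least $5$ from each other are independent. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, such a field dominates an independent site percolation whose parameter tends to $1$ as $c_0\to0$. The survival probability of oriented site percolation tends to $1$ with its parameter \cite{Dur}. So if $c_0$ is small enough, with probability at least $1/2$ there is a sequence of good points $(a_b,b)_{b\ge0}$ with $a_0=0$ and $|a_{b+1}-a_b|=1$. Join $(Ma_b,-Mb)$ to $(Ma_{b+1},-M(b+1))$ by a diagonal segment. This segment lies in the box of $(a_b,b)$, and the union of these segments defines $(j_t)_{t\le0}$.
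\end{proof}

\end{document}
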